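# Switching Times of the Birhythmic Modified van der Pol Oscillator with Unequal Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents of the mean switching times between the two attractors of the noisy birhythmic van der Pol oscillator at large nonlinearity μ. In this regime the attractors have different frequencies and the phase-amplitude approximation does not apply. The exponents are explicit integrals. They are proved for the full Langevin equation, uniformly in the noise intensity D from arbitrarily small values up to order μ. Escape from the inner cycle obeys an Arrhenius law. Escape from the outer cycle does so only while μD is small; for large μD the logarithm of its lifetime grows as $\mu^{3/2}D^{-1/2}$. We also obtain the stationary weights of the two attractors. In part of the parameter plane, noise alone exchanges the dominant attractor, at an explicit intensity proportional to 1/μ.

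**A birhythmic oscillator has two stable rhythms, and noise makes it alternate between them. The usual theory replaces both rhythms by sinusoids of one frequency, so it loses accuracy as the frequencies separate. Here we treat strongly nonlinear oscillations, whose frequencies can differ by a large factor. The two directions of switching then have different mechanisms. To leave the small oscillation, the system climbs along a stable curve. To leave the large one, it must climb along an unstable curve, and the noise that drives the climb also throws it off. This makes the large oscillation far more persistent than a fixed energy barrier would predict.**

## I. Introduction

Weak noise produces rare transitions between coexisting attractors. For a fixed system and vanishing noise, their rates follow an Arrhenius law whose barrier solves a variational problem [1]. For limit cycles this barrier is seldom explicit. Escape through an unstable cycle has been analyzed in general terms [2,3]. Recent studies of switching between cycles use a radial potential [4] or compute the barrier numerically [5].

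We consider Kaiser's modification of the van der Pol oscillator [6], whose barriers were estimated by simulation in Ref. [7]. Yamapi, Filatrella, Aziz-Alaoui and Cerdeira [8] derived its stationary distribution and activation energies in the phase-amplitude approximation. Their barriers are proportional to μ and independent of D, and they report that the approximation deteriorates when the two frequencies differ. Later work extended the averaging to correlated noise [9] and studied most probable trajectories [10]. Higher-order averaging [11] remains an expansion about harmonic motion.

Our aim is to obtain the activation energies and the weights of the attractors when the frequencies are unequal, with proofs. We work in the relaxation regime μ → ∞. The main result, Theorem 1, gives both switching exponents in closed form and shows that one barrier depends on the noise through the product μD.

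Several ingredients have precedents. Grasman and Roerdink [12] studied the period of a single noisy relaxation oscillation. Minimum-action paths in multiscale systems are known to follow slow manifolds [13]. Berglund and Gentz [14] estimated how quickly noise expels trajectories from a repelling slow manifold. Closest in spirit, Börner et al. [15] showed that such repulsion displaces transition paths, and described this with the divergence term of the Onsager–Machlup action. In their examples the Arrhenius exponent survives. Here the repelling manifold must be climbed against the flow, and the exponent itself changes. We know of no earlier formula for this crossover.

Section II describes the model and its cycles. Section III states the estimates and their consequences, Section IV proves them, and Section V concludes.

## II. The noisy model and its birhythmic properties

### A. The oscillator in the Liénard plane

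The Langevin equation is

$$\ddot x-\mu(1-x^2+\alpha x^4-\beta x^6)\dot x+x=\Gamma(t),\qquad \langle\Gamma(t)\Gamma(t')\rangle=2D\,\delta(t-t'), \tag{1}$$

with Γ a centered Gaussian white noise and α, β > 0. Put

$$F(x)=-x+\frac{x^3}{3}-\frac{\alpha x^5}{5}+\frac{\beta x^7}{7},\qquad y=\frac{\dot x}{\mu}+F(x),\qquad s=\frac t\mu,\qquad \varepsilon=\frac1{\mu^{2}},\qquad \theta=\frac D\mu .$$

Then Eq. (1) is exactly

$$\varepsilon\,dx=(y-F(x))\,ds,\qquad dy=-x\,ds+dW,\qquad W=\sqrt{2\theta}\,B, \tag{2}$$

where B is a standard Brownian motion. The generator is

$$L=\varepsilon^{-1}(y-F(x))\,\partial_x-x\,\partial_y+\theta\,\partial_y^2 .$$

The system is symmetric under $Z=(x,y)\mapsto -Z$.

### B. Birhythmic properties at strong nonlinearity

We assume throughout:

**(H)** F′ has three positive zeros $a<b<c$, and the numbers $m=-F(a)$, $h=F(b)$, $M=-F(c)$ satisfy $m<h<M$.

For x > 0, the curve y = F(x) attracts the fast motion on (a,b) and (c,∞), and repels it on (0,a) and (b,c). Define $A_1\in(a,b)$, $A_2\in(b,c)$ and $A_3>c$ by

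$$F(A_1)=m,\qquad F(A_2)=-h,\qquad F(A_3)=M .$$

These are the limiting amplitudes of the three relaxation cycles given by the classical construction [16]. The inner cycle drifts from $A_1$ to a, jumps to $-A_1$, and continues symmetrically. The outer cycle drifts from $A_3$ to c and jumps to $-A_3$. The unstable cycle drifts from b to $A_2$. The frequencies of the stable cycles satisfy

$$\frac{2\pi}{\Omega_1}\sim2\mu\int_a^{A_1}\frac{F'(x)}x\,dx,\qquad \frac{2\pi}{\Omega_3}\sim2\mu\int_c^{A_3}\frac{F'(x)}x\,dx .$$

Every ratio a:b:c occurs for some (α,β): normalize by $a^{-2}+b^{-2}+c^{-2}=1$, and set $\beta=(abc)^{-2}$, $\alpha=\beta(a^2+b^2+c^2)$. For example, the ratio 1:3:5 gives α ≈ 0.117, β ≈ 0.0029 and m:h:M = 3056:5616:22000. Thus (H) holds, and the integrals above give $\Omega_1/\Omega_3\approx2.3$.

Fix any $m_*\in(m,h)$. We identify the two rhythms with the sets

$$\mathcal I=\{|x|\le b,\ |y|\le m_*\},\qquad \mathcal O=\{|x|\ge c\}\cup\{|y|\ge M\},$$

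which contain the inner and outer limiting cycles, respectively. Let $T_1(Z)$ be the mean time, in the original variable t, to reach $\mathcal O$ from $Z\in\mathcal I$. Let $T_3(Z)$ be the mean time to reach $\mathcal I$ from $Z\in\mathcal O$.

## III. Analytical estimates

We first explain the formulas heuristically; the proofs do not use this explanation. Along a branch x = ξ(y) of the curve y = F(x), the slow variable diffuses with drift −ξ. If the branch repels, trajectories also fall off it, at rate |F′(ξ)|/ε. This suggests an effective Fokker–Planck equation with a loss term,

$$\partial_sP=\partial_y(\xi P)+\theta\,\partial_y^2P-\varepsilon^{-1}F'_-(\xi)\,P,\qquad F'_-=\max(-F',0). \tag{3}$$

A stationary solution $P\propto\exp(-\int K\,dy)$ requires $\theta K^2-\xi K=F'_-/\varepsilon$ to leading order.

To leave the inner cycle, the system climbs the attracting branch from $A_1$ to b. To leave the outer cycle, it climbs the repelling branch from c to $A_2$. Integrating θK along these two routes gives

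$$U_1=\int_{A_1}^{b}xF'(x)\,dx,\qquad U_3(\kappa)=\frac12\int_{A_2}^{c}\Big(x+\sqrt{x^2+4\kappa|F'(x)|}\Big)|F'(x)|\,dx, \tag{4}$$

where $\kappa=\theta/\varepsilon=\mu D$.

**Theorem 1.** *Assume (H), and fix $\theta_0,R>0$ and $\eta\in(0,1)$. There are $\mu_0$ and C such that, for all $\mu\ge\mu_0$ and all $0<D\le\theta_0\mu$,*

$$C^{-1}e^{(1-\eta)\mu U_1/D}\le \frac{T_1(Z)}\mu\le C\,e^{(1+\eta)\mu U_1/D}\qquad(Z\in\mathcal I), \tag{5}$$

$$e^{(1-\eta)\mu U_3(\mu D)/D}\le \frac{T_3(Z)}\mu\le e^{(1+\eta)\mu U_3(\mu D)/D}\qquad(Z\in\mathcal O,\ |Z|\le R). \tag{6}$$

By Eq. (5), the inner cycle ceases to be metastable when D is of order μ. The theorem therefore covers the whole range of noise in which both rhythms are long-lived.

Letting D → 0 first gives the activation energies in the sense of Ref. [1]. With $Q(x)=-x^2/2+x^4/4-\alpha x^6/6+\beta x^8/8$, they satisfy, as μ → ∞,

$$\Delta U_1\sim\mu\,[Q(b)-Q(A_1)],\qquad \Delta U_3\sim\mu\,[Q(A_2)-Q(c)] .$$

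The function $U_3$ is strictly increasing, so the Arrhenius exponent $\Delta U_3/D$ is asymptotically correct only when μD → 0. In the opposite case, Eq. (6) gives

$$\log\frac{T_3}\mu\sim\frac{\mu^{3/2}}{\sqrt D}\int_{A_2}^c|F'(x)|^{3/2}dx\qquad(\mu D\to\infty,\ D\le\theta_0\mu). \tag{7}$$

At fixed D, therefore, $\log T_1$ grows as μ while $\log T_3$ grows as $\mu^{3/2}$. No barrier proportional to μ and independent of D reproduces this behavior.

In a stationary regime, let $\mathcal P_1$ be the probability that $\mathcal I$ was visited more recently than $\mathcal O$, and let $\mathcal P_3=1-\mathcal P_1$.

**Corollary 2.** *Assume (H). As μ → ∞, uniformly in $0<D\le\theta_0\mu$,*

$$\log\frac{\mathcal P_1}{\mathcal P_3}=\frac\mu D\Big[U_1-(1+o(1))\,U_3(\mu D)\Big]. \tag{8}$$

If $U_1<U_3(0)$, the outer attractor dominates at all these noise levels. If $U_1>U_3(0)$, the equation $U_3(\kappa_c)=U_1$ has a unique root, and the dominant attractor changes at

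$$D_c\sim\kappa_c/\mu .$$

Precisely, $\mathcal P_1\to1$ when μD stays below a constant smaller than $\kappa_c$, and $\mathcal P_3\to1$ when it stays above a constant larger than $\kappa_c$. At the transition both lifetimes are exponentially large in μ². The analogy with first-order phase transitions, drawn in Ref. [8] for changes of α and β, thus also holds with the noise as control parameter.

Both cases occur. From Eq. (4),

$$a(h-m)\le U_1\le b(h-m),\qquad b(M-h)\le U_3(0)\le c(M-h).$$

Rescale x and F so that $F'=(x^2-1)(x^2-9)(x^2-c^2)$, and take $4\le c\le5$. Then $h-m=128c^2/15-640/7$ is bounded away from zero. At c = 5 we have $M-h>h-m$, so $U_1<U_3(0)$. At c = 4 we have $M<0<h$. Hence M − h has a last zero in (4,5), and just above that zero (H) holds with $U_1>U_3(0)$.

## IV. Proofs of the estimates

The lower bounds use test functions and Dynkin's formula. The upper bounds use explicit controls. Foster–Lyapunov functions [17], corrected test functions [18] and the entropy inequality [19] are standard tools. The specific constructions needed here are the test function of Sec. IV D and the feedback of Sec. IV E.

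We fix a small δ > 0 and then take μ large. Constants C and O(·) may depend on δ, but never on μ or D. The symbol o(1) tends to zero as μ → ∞, uniformly in D. The symbol $o_\delta(1)$ tends to zero with δ, uniformly in μ and D. Time means s unless stated otherwise.

### A. Preliminary estimates

For $0<r\le\delta$ we have

$$\mathbb P(-\delta<W_s<r\ \text{ for all } s\le S)\ge\frac r\delta\,e^{-\pi^2\theta_0S/\delta^2}. \tag{9}$$

This follows by optional stopping of the martingale $e^{\pi^2\theta s/l^2}\sin(\pi(r-W_s)/l)$, with $l=r+\delta$.

Next, let $V=2+\frac12(y^2+\varepsilon x^2)-\varepsilon x\tanh y$. For ε ≤ 1 we have $V\ge1+y^2/2+\varepsilon x^2/4$ and

$$LV\le-xF(x)+|F(x)|+x^2+\theta_0(1+|x|)-y\tanh y\le C-x^2-|y| .$$

In particular, solutions do not explode. Fix a closed disc $\mathcal K$ about the origin, independent of δ, μ and D, outside which LV ≤ −1. Take it large enough to contain $\{|Z|\le R\}$ and the complement of $\mathcal O$.

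**Lemma 3.** *Suppose that from every point of $\mathcal K$ a given closed set is hit within time S with probability at least p. Then its mean hitting time from any Z is at most $V(Z)+CS/p$.*

*Proof.* Start a trial of length S whenever the trajectory is in $\mathcal K$ and no trial is running. The mean number of trials before the set is hit is at most 1/p. So the mean time spent in $\mathcal K$ before the hit is at most S/p. Dynkin's formula for V, with LV ≤ −1 outside $\mathcal K$ and LV ≤ C inside, gives the claim. ∎

**Lemma 4.** *Add an adapted drift u ds to the equation for y, and let $H=(4\theta)^{-1}\mathbb E\int_0^Su^2ds<\infty$. If an event determined by the trajectory up to time S has probability $\tilde p>0$ with this drift and p without it, then*

$$\log(1/p)\le(H+\log2)/\tilde p .$$

*Proof.* For adapted f, the relative entropy of the law of $B+\int f\,ds$ with respect to Wiener measure is at most $\frac12\mathbb E\int f^2ds$ [19, Proposition 1]. Take $f=u/\sqrt{2\theta}$. Restricting both laws to the event and its complement cannot increase relative entropy, and leaves at least $\tilde p\log(1/p)-\log2$. ∎

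**Lemma 5.** *There is a constant S, independent of δ, with the following property. If $Z\in\mathcal K$, $x\le-a$ and $|W|\le1$ on [0,S], then the trajectory reaches $\{x=-a,\ y\ge m\}$ by time S, staying meanwhile in a fixed bounded set.*

*Proof.* The line x = −a can be crossed to the right only where $y\ge F(-a)=m$. Until then $x\le-a$, so $y(s)\ge y(0)+as-1$. Thus y is bounded below, and so is x, because F → −∞ as x → −∞. After a bounded time $y\ge M+1$. Since F ≤ M on (−∞,0], we then have $dx/ds\ge1/\varepsilon$. Finally, y is bounded above because x and the elapsed time are bounded. ∎

Let $\xi_1:[m,h]\to[A_1,b]$ be the inverse of F, so that $U_1=\int_m^h\xi_1\,dy$. On the strip $|x|\le b$, $m+\delta/2\le y\le h-\delta/2$, we can write

$$F(x)-y=\ell_1(x,y)\,(x-\xi_1(y))$$

with $\ell_1$ smooth and positive. The corrected slow variable $\tilde y=y-\varepsilon\int_0^xdx'/\ell_1(x',y)$ then satisfies

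$$\tilde y=y+O(\varepsilon),\qquad \partial_y\tilde y=1+O(\varepsilon),\qquad L\tilde y=-\xi_1(y)+O(\varepsilon). \tag{10}$$

Note also that x cannot leave [−b,b] while |y| < h.

**Lemma 6.** *From any point with $|x|\le b$ and $|y|\le h-\delta$, the set $\mathcal I$ is hit within time C with probability at least 1/C.*

*Proof.* By symmetry, suppose $y>m_*$. Stop when y reaches $m_*$ or h − δ/2. By Eq. (10), $\tilde y$ is a supermartingale with drift at most $-A_1/2$, so the mean stopping time is bounded. Optional stopping bounds the probability of the upper exit by

$$\frac{h-\delta-m_*+O(\varepsilon)}{h-\delta/2-m_*}\le1-\frac1C .$$

Markov's inequality completes the proof. ∎

### B. Lower bound for T₁

Let χ be a smooth step rising from 0 at m + 2δ to 1 at m + 3δ. Define $\Theta_1$ by $\Theta_1'=(1-\delta)\chi\xi_1$, with $\Theta_1=0$ below m + 2δ.

Set $\phi=\exp(\Theta_1(\tilde y)/\theta)$ for $m+\delta\le y\le h-\delta$, and φ = 1 for $|y|\le m+\delta$. Extend φ by the symmetry Z → −Z. For large μ it is smooth on $|x|\le b$, $|y|\le h-\delta$, and Eq. (10) gives

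$$\frac{L\phi}{\phi}=\frac{\Theta_1'}{\theta}\,L\tilde y+(\partial_y\tilde y)^2\Big(\frac{\Theta_1'^2}{\theta}+\Theta_1''\Big)\le-\frac{\delta A_1}{2\theta}\,\Theta_1'+C .$$

If θ is below a constant depending on δ, the right side is negative wherever $\tilde y\ge m+3\delta$, and elsewhere $\phi\le e^{3b\delta/\theta}$. For larger θ, φ is bounded. In both cases $L\phi\le Ce^{3b\delta/\theta}$.

A trajectory starting in $\mathcal I$ must reach $|y|=h-\delta$ before it reaches $\mathcal O$. By then φ has increased by at least

$$e^{\Theta_1(h-2\delta)/\theta}-e^{\Theta_1(m_*+\delta)/\theta}\ge C^{-1}e^{(U_1-o_\delta(1))/\theta}.$$

Dynkin's formula gives $T_1/\mu\ge C^{-1}e^{(U_1-o_\delta(1))/\theta}$, which is the lower bound in Eq. (5).

### C. Upper bound for T₁

In the box $|x|\le a$, $|y|\le m$, we have $L\big[\frac12(y^2+\varepsilon x^2)\big]=\theta-xF(x)\ge\theta$. The mean exit time from this box is therefore at most C/θ.

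Combine this with Lemma 5, Eq. (9) and symmetry. From any point of $\mathcal K$, the set $\{|x|\le a,\ |y|\ge m\}$ is reached within time C/θ with probability at least 1/C. We restart there and suppose y ≥ m.

Let ψ solve $d\psi/ds=\xi_1(\min(\psi,h))$ with ψ(0) = y(0). Let $s_1$ be the first time at which $\psi\ge h-\delta$, and put $S=s_1+4\delta/A_1$. Apply the control $u=d\psi/ds+x$, which makes y = ψ + W. Switch it off when |W| reaches δ or x reaches c.

While the control is on, $y>-m$, so $x\ge-A_1$. For $s<s_1$, the past values of y are at most ψ(s) + δ, so $x(s)\le\xi_1(\psi(s)+\delta)$. Hence $0\le u\le2\xi_1(\psi+\delta)$ before $s_1$, and $|u|\le b+c$ afterwards. It follows that

$$\theta H\le\int_m^{h-\delta}\frac{\xi_1(\psi+\delta)^2}{\xi_1(\psi)}\,d\psi+o_\delta(1)=U_1+o_\delta(1).$$

Suppose |W| < δ on [0,S]. Unless x has already reached c, we have $y\ge h+\delta$ throughout the final interval of length $\delta/A_1$. Since F ≤ h on $[-A_1,c]$, this gives $dx/ds\ge\delta/\varepsilon$, and x reaches c when μ is large.

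By Eq. (9) and Doob's inequality, this event has probability at least $\max(1/C,\,1-C\theta)$. Lemma 4 then shows that the uncontrolled system hits $\mathcal O$ by time S with probability at least $C^{-1}e^{-(U_1+o_\delta(1))/\theta}$. Lemma 3 gives

$$T_1/\mu\le C\theta^{-1}e^{(U_1+o_\delta(1))/\theta}.$$

Since $\theta^{-1}\le Ce^{\delta/\theta}$, Eq. (5) follows. ∎

### D. Lower bound for T₃

To treat all values of κ together, introduce

$$\sigma=(1+\kappa)^{-1/2},\qquad \nu=1-\sigma^2,\qquad \rho=\frac\varepsilon\sigma,\qquad n=\frac1{\theta\sigma}.$$

These satisfy

$$n\rho\nu=1,\qquad \varepsilon\le\rho\le C/\mu,\qquad n\ge\mu/\sqrt{\theta_0}.$$

In the time τ = s/σ the generator is

$$\hat L=\rho^{-1}(y-F(x))\,\partial_x-\sigma x\,\partial_y+n^{-1}\partial_y^2 .$$

Let $\xi:[-M,-h]\to[A_2,c]$ be the inverse of F, and put $\lambda(y)=|F'(\xi(y))|$, so that $\xi'=-1/\lambda$. Let k(y) be the nonnegative root of

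$$k^2-\sigma\xi k-\nu\lambda=0 .$$

The exponent in Eq. (6) is then

$$\frac{\mu U_3(\kappa)}D=n\hat U,\qquad \hat U=\int_{-M}^{-h}k\,dy . \tag{11}$$

The number $\hat U$ lies between two positive constants, uniformly in σ.

*The test function.* Work on the strip

$$\mathcal S=[-c,c]\times[-M+\delta,\,-h-\delta].$$

There ξ(y) is the only solution of F(x) = y, and it is simple. Hence $y-F(x)=\ell(x,y)(x-\xi(y))$, with ℓ smooth, $\ell\ge\ell_0>0$ and $\ell(\xi(y),y)=\lambda(y)$. The functions λ and k are bounded below and have bounded derivatives, uniformly in σ.

Let $\Theta'=(1-\delta)k$. For a large constant N, define

$$\zeta=\frac{x-\xi(y)}\rho,\qquad \omega=\lambda^2\zeta+2\Theta'-\sigma\xi,\qquad G(\zeta,y)=\frac N{2\lambda}\log\Big(1+\frac{\omega^2}N\Big),$$

$$\phi=\exp\big\{n\,[\Theta(y)-\rho\,G(\zeta,y)]\big\}.$$

We claim that $\hat L\phi\le0$ on $\mathcal S$ for suitable N and all large μ.

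Write $J(\omega)=\omega/(1+\omega^2/N)$. Then $G_\zeta=\lambda J$ and $G_{\zeta\zeta}=\lambda^3J'$. Since $\omega_y$ and $\omega_{yy}$ are $O(1+|\omega|)$, both $G_\zeta$ and $G_{\zeta y}$ are bounded. Since $|\zeta|\le2c/\rho$, the functions G, $G_y$ and $G_{yy}$ are $O(\log(1/\rho))$. Differentiating, and using $1/n=\nu\rho$, we obtain

$$\frac{\hat L\phi}{n\phi}=\mathcal H+O\Big(\rho\log\frac1\rho\Big),\qquad \mathcal H=-\ell\lambda\zeta J-\sigma x(\Theta'-J)+(\Theta'-J)^2-\nu\lambda J' . \tag{12}$$

First replace (ℓ,x) by (λ,ξ) in $\mathcal H$. By the choice of ω, the result is

$$\mathcal H_0=\big(\Theta'^2-\sigma\xi\Theta'-\nu\lambda\big)+J(J-\omega)+\nu\lambda(1-J').$$

By the equation for k, the first bracket is at most $-\delta(1-\delta)k^2$. With $z=\omega^2/N$, the other two terms equal

$$\frac{-Nz^2+\nu\lambda(z^2+3z)}{(1+z)^2}\le\frac{9\lambda^2}{4(N-\lambda)} .$$

For large N, therefore, $\mathcal H_0\le-1/C$ for all ζ.

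Next let |ζ| → ∞ in Eq. (12). Then $J\to0$, $J'\to0$ and $\lambda\zeta J\to N/\lambda$, uniformly in the other variables. So $\limsup\mathcal H\le-\ell_0N/\max\lambda+C$, with C independent of N. After enlarging N, we have $\mathcal H\le-1$ for $|\zeta|\ge\zeta_0$, where $\zeta_0$ does not depend on μ or D.

For $|\zeta|\le\zeta_0$ we have $x-\xi=O(\rho)$, so $\mathcal H=\mathcal H_0+O(\rho)$. Together with Eq. (12), these bounds prove the claim.

*The time estimate.* Let χ(y) now be a smooth step rising from 0 at −M + δ to 1 at −M + 2δ. Put Ψ = χφ on $\mathcal S$. Extend it by zero to $-M\le y\le-M+\delta$, and by symmetry to the upper half-plane. Since G ≥ 0 and $n^{-1}\partial_y\log\phi$ is bounded,

$$\hat L\Psi\le Ce^{n\Theta(-M+2\delta)},\qquad\text{while}\qquad \Psi\ge e^{n[\Theta(-h-\delta)-o(1)]}\ \text{ on }|y|=h+\delta . \tag{13}$$

The complement of $\mathcal O$ is the open box $|x|<c$, $|y|<M$. The velocity points strictly outward along its vertical sides, so trajectories enter it only where |y| = M.

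Begin an excursion when the trajectory is in this box and reaches $|y|=M-\delta$. End it when the trajectory returns to $\mathcal O$ or reaches $|y|=h+\delta$. To get from $\mathcal O$ to $\mathcal I$, some excursion must end in the second way.

The function Ψ vanishes at the start of every excursion and is nonnegative at its end. Sum Dynkin's formula over the excursions up to the first successful one, and use Eq. (13). Converting back to the time s gives

$$\frac{T_3}\mu\ge\frac\sigma C\exp\big\{n\,[\Theta(-h-\delta)-\Theta(-M+2\delta)-o(1)]\big\}.$$

The square bracket equals $\hat U-o_\delta(1)-o(1)$. Also $\sigma\ge1/(n\theta_0)$ and n → ∞. This proves the lower bound in Eq. (6).

### E. Upper bound for T₃

We bound from below the probability of reaching $\mathcal I$ from $\mathcal K$ in bounded time. There are three steps.

*Step 1: reaching a turning point.* We claim that, with probability at least 1/C and in bounded time, the trajectory hits $\mathcal I$ or a point with y = F(x) and $|x|\le R_1$. Here $R_1$ is independent of δ.

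By symmetry, suppose y > F(x) initially. Until either event occurs, x increases. Suppose |W| ≤ 1 on a sufficiently long fixed interval, which has probability at least 1/C.

- Lemma 5 bounds the time spent in $x\le-a$.
- In $|x|\le a$, being outside $\mathcal I$ with $y>F(x)\ge-m$ forces $y>m_*$. Thus $dx/ds\ge(m_*-m)/\varepsilon$.
- In $x\ge a$, the variable y − W decreases at rate at least a, while $y>F(x)\ge-M$. So this stage also has bounded length.

Throughout, y is bounded above, and hence so is x. This proves the claim.

Turning points with $|x|\le A_1$ lie in $\mathcal I$. By symmetry, we restart at a turning point with $x_0\in(A_1,R_1]$.

*Step 2: following the curve y = F(x).* Let $x_1=\min(x_0,A_2)-2\delta$. If this number is within δ of b, replace it by b − δ. Define

$$\gamma=\sqrt{F'(X)^2+\delta^2},\qquad g=\frac{(F'(X)-\gamma)^2}{\gamma},\qquad q=\sqrt{\sigma^2X^2+\nu g+\delta}\,.$$

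In this step dots denote τ-derivatives. Let X(τ) run from $x_0$ to $x_1$ according to $\dot X=-q/\gamma$. Its duration $\tau_1$ is bounded, and so are $\dot X$ and $\ddot X$.

Write $v=\dot x=(y-F(x))/\rho$ and $w=v-\dot X$. With a control u dτ added to the equation for y,

$$\rho\,dv=(-\sigma x-F'(x)v+u)\,d\tau+dW,\qquad W=\sqrt{2/n}\,B_\tau .$$

Choose

$$u=\sigma x+F'(x)v+\rho\ddot X-\gamma w .$$

The controlled equation is then linear with deterministic coefficients:

$$\rho\,dw=-\gamma w\,d\tau+dW,\qquad w(0)=-\dot X(0),\qquad x-X=\int_0^\tau w\,d\tau' . \tag{14}$$

Put $W^*=\sup_{[0,\tau_1]}|W|$; all its $L^p$ norms are $O(n^{-1/2})$. Solving Eq. (14) and integrating by parts gives $|\rho w|\le C\rho+2W^*$. A second integration by parts, in $x-X=\int\gamma^{-1}d(W-\rho w)$, gives

$$|\rho w|+|x-X|\le C(\rho+W^*). \tag{15}$$

The process w is Gaussian, and its variance satisfies $\rho\,\frac d{d\tau}\mathrm{Var}\,w=-2\gamma\,\mathrm{Var}\,w+2\nu$. Since γ ≥ δ and $\dot\gamma$ is bounded,

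$$\mathbb Ew=O(e^{-\delta\tau/\rho}),\qquad \mathbb Ew^2=\nu/\gamma+O(\rho+e^{-\delta\tau/\rho}).$$

Because F′ is a polynomial, Eq. (15) and Hölder's inequality give, uniformly in τ,

$$u=\sigma X+F'(X)\dot X+(F'(X)-\gamma)w+o(1)\quad\text{in }L^2 .$$

In the time τ, the cost in Lemma 4 is $H=\frac n4\mathbb E\int u^2d\tau$. Therefore

$$\frac Hn=\frac14\int_0^{\tau_1}\Big[\Big(\sigma X-\frac{F'q}{\gamma}\Big)^2+\nu g\Big]d\tau+o(1)\le\frac12\int_{x_1}^{x_0}(\gamma q-\sigma XF')\,dX+o(1). \tag{16}$$

The inequality uses $|F'|\le\gamma$, $\sigma^2X^2+\nu g\le q^2$ and $d\tau=\gamma\,|dX|/q$.

Now $g=4F'_-+(\gamma-|F'|)^2/\gamma$, and the last term lies in [0,δ]. So as δ → 0, the function $\frac12(\gamma q-\sigma XF')$ converges, uniformly in X and σ, to

$$\tfrac12\Big(|F'|\sqrt{\sigma^2X^2+4\nu F'_-}-\sigma XF'\Big).$$

This limit vanishes where F′ ≥ 0 and equals k|F′| on $[A_2,c]$. The part of $[x_1,x_0]$ where F′ < 0 lies in $[A_2,c]$, except for an interval of length at most 4δ. Thus

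$$H\le n\big(\hat U+o_\delta(1)+o(1)\big).$$

Let $\mathcal J=[a,\,b-\delta/4]\cup[b+\delta/4,\,A_2-\delta]$. Choose $\delta_1\in(0,\delta/8]$ such that $|F|\le h-4\delta_1$ on $\mathcal J$. Consider the event

$$|x-X|\le\delta_1\quad\text{and}\quad|y-F(x)|\le\delta_1\quad\text{on }[0,\tau_1].$$

By Eq. (15), its controlled probability is 1 − o(1). By Lemma 4, its uncontrolled probability is at least $\exp\{-n(\hat U+o_\delta(1)+o(1))\}$.

On this event, consider the interval during which X passes from $x_1+\delta/2$ to $x_1$. There x stays in $\mathcal J$ and decreases by at least δ/4 in bounded time. So $v\le-1/C$ at some instant. Since ρ ≥ ε, the trajectory hits the closed set

$$\{x\in\mathcal J,\ -\delta_1\le y-F(x)\le-2r\},\qquad r=\varepsilon/C .$$

*Step 3: falling off the branch.* Restart at a point $(x_*,y_*)$ of this set, so that $|y_*|\le h-3\delta_1$. If $x_*<b$, apply Lemma 6 with $\delta_1$ in place of δ.

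If $x_*>b$, require $-\delta_1<W<r$ on the s-interval $[0,\delta_1/c]$. By Eq. (9), this has probability at least ε/C. As long as x ≥ b, we then have $y\le F(x_*)-r$. Consequently $x\le x_*$, and

$$\varepsilon\frac d{ds}(x_*-x)\ge r+F(x)-F(x_*)\ge r+\frac{x_*-x}C .$$

So x reaches b within time $C\varepsilon\log(1/\varepsilon)$, which is less than $\delta_1/c$ for large μ. At that moment $y_*-2\delta_1\le y\le y_*+r$. Hence $|y|\le h-\delta_1$, and Lemma 6 applies again.

The three steps take bounded s-time, because s ≤ τ. By the strong Markov property and Lemma 3,

$$T_3/\mu\le C\varepsilon^{-1}\exp\{n(\hat U+o_\delta(1)+o(1))\}.$$

Finally, $\log(1/\varepsilon)=2\log\mu=o(n)$. With Eq. (11), this completes the proof of Theorem 1. ∎

### F. Stationary weights

Since $V_y^2\le8V$, we have $LV^2=2V\,LV+2\theta V_y^2\le C-V$. By the Foster–Lyapunov criteria [17], a stationary law exists and V is integrable under every stationary law. By Lemma 3 and Secs. IV C and IV E, the time remaining until the next switch then has finite stationary mean.

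The time spent in state i during a unit interval is the total length of the i-sojourns begun in that interval, corrected by the remaining times at its two ends. By stationarity, these two corrections cancel in expectation. Switches alternate, so their mean number $\mathcal N$ per unit time is the same in both directions.

The strong Markov property now gives $\mathcal P_i=\mathcal N\,\overline T_i$. Here $\overline T_1$ is an average of $T_1(Z)$ over $\partial\mathcal I$, and $\overline T_3$ is an average of $T_3(Z)$ over $\partial\mathcal O$. Both boundaries are compact, so Theorem 1 applies to both averages. Since $U_1\le CU_3(\kappa)$ and $\mu U_3(\mu D)/D=n\hat U\to\infty$, all errors are absorbed in the o(1) of Eq. (8). This proves Corollary 2. ∎

## V. Conclusions

We have obtained the switching exponents and the stationary weights of the birhythmic van der Pol oscillator in a regime of unequal frequencies, where the approximation of Ref. [8] is unavailable. The inner barrier is $\mu U_1$. The outer barrier is $\mu U_3(\mu D)$, which grows with the noise because escape requires staying on a repelling branch. This produces the non-Arrhenius law (7). It also produces a noise-driven exchange of the dominant attractor whenever $U_1>U_3(0)$.

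The results are asymptotic in μ and concern exponents. They give no prefactors and no explicit value of $\mu_0$, and they make no quantitative claim at the value μ = 0.1 used in Ref. [8]. Equation (3) is justified only through the exponents it predicts. Closed formulas at intermediate μ remain open.
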